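\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MGLbar}{\overline{\mathrm{MGL}}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Spec}{\operatorname{Spec}}
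\newcommand{\map}{\mathrm{map}}
\DeclareMathOperator*{\colim}{colim}

\title{The Chow $t$-structure and the cofiber of the unit of $\MGL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachmann--Kong--Wang--Xu which computes the homotopy groups of the layers of the Chow $t$-structure as $\Ext$ groups of $\MU_{2*}\MU$-comodules. We obtain the full statement: for every field, for every motivic spectrum with the exponential characteristic inverted, and for all variants of the $t$-structure that they consider.

The cofiber of $\1\to\MGL$ is built from the spheres $S^{2n,n}$, so each step of the $\MGL$-Adams tower lowers an upper bound in the Chow $t$-structure by one. Convergence of the Adams--Novikov spectral sequence follows at once. No auxiliary $t$-structures and no comparison with $\eta$-completion are needed, and the convergence statement holds integrally over a general base.
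\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Gheorghe--Wang--Xu \cite{GWX} related $p$-complete cellular motivic spectra over $\mathbb C$ to comodules over $\MU_{2*}\MU$. Bachmann--Kong--Wang--Xu \cite{BKWX} extended this relationship to all motivic spectra over any field $k$. Their tool is the \emph{Chow $t$-structure}. Its connective objects form the smallest subcategory $\SH(k)_{c\ge0}$ which is closed under colimits and extensions and contains the Thom spectrum $\Th_X(\xi)$ of every virtual vector bundle $\xi$ on every smooth proper $k$-scheme $X$.

Their main theorem computes the homotopy groups of the layers $E_{c=i}$ of this $t$-structure. Their descriptions of the heart and of modules over $\1_{c=0}$ are deduced from it. The Adams--Novikov spectral sequence of a layer collapses for degree reasons, so the difficulty is to prove that it converges to the homotopy groups of the layer. In this paper we prove convergence directly from the Schubert decomposition of Grassmannians.

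\subsection{Main result}
Let $e$ be the exponential characteristic of $k$.

\begin{theorem}[Bachmann--Kong--Wang--Xu; see Theorem \ref{thm:main}]\label{thm:intro}
For $E\in\SH(k)[1/e]$ and $i,s,w\in\Z$ there is an isomorphism, natural in $E$,
\[
\pi_{2w-s,w}\bigl(\Sigma^{-i}E_{c=i}\bigr)\cong \Ext^{s,2w}_{\MU_{2*}\MU}(\MU_{2*},\MGL_{2*+i,*}E).
\]
\end{theorem}

This is \cite[Theorem 1.1]{BKWX}. We keep the layer $E_{c=i}$ in degree $i$, and so we display the shift into the heart which is implicit there. Theorem \ref{thm:main} also contains both parts of the more general \cite[Theorem 3.14]{BKWX}, which covers the cellular versions of the $t$-structure.

\subsection{Proof strategy for Theorem \ref{thm:intro}}
Let $\MGLbar$ be the cofiber of the unit $\1\to\MGL$, and let $J=\Sigma^{-1}\MGLbar$ be the fiber. The spectrum $\MGLbar$ is obtained from spheres $S^{2n,n}$ by extensions and filtered colimits. Smashing with it therefore preserves $\SH(k)_{c\le m}$, which means that
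\begin{equation}\label{eq:intro}
J\wedge\SH(k)_{c\le m}\subset\SH(k)_{c\le m-1}.
\end{equation}
If $F$ lies in the heart, the $n$-th term $J^{\wedge n}\wedge F$ of its Adams tower thus lies in $\SH(k)_{c\le -n}$. In any fixed bidegree its homotopy vanishes for large $n$. This is the required convergence.

\begin{remark}[the original proof]
In \cite[\S\S3.3--3.4]{BKWX}, convergence is obtained from lower bounds in the homotopy $t$-structure. The two $t$-structures are intersected to form a family of auxiliary ones. The homotopy and $\MGL$-homology of the auxiliary truncations are estimated using Morel's connectivity theorem. Mantovani's theorem \cite{Man} identifies their $\MGL$-completions with their $\eta$-completions, and $\eta$-completion is shown not to change their homotopy groups. The Chow truncation is then recovered as a double colimit. The inclusion \eqref{eq:intro} replaces all of these steps.

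The rest of our argument follows \cite{BKWX}: Lemmas \ref{lem:tate} and \ref{lem:homology} correspond to their Proposition 3.6 and Corollary 3.7, and we include proofs. The same background on $\MGL$ is needed in both approaches, in particular Hoyois's work \cite{Hoy15}; see Appendix \ref{app:MGL}. Both approaches also use Schubert cells. The only change there is that we keep track of the open cell.
\end{remark}

\begin{remark}[related work]
The cell structure of $\MGLbar$ is not new. Spitzweck--{\O}stv{\ae}r \cite[\S5]{SO} use it to prove connectivity of $\MGL$. Our proof of Proposition \ref{prop:cells} adapts that of \cite[Theorem A.1]{BKWX}, which uses a filtration due to Wendt \cite{Wen}. The principle that descent is governed by flatness of the cofiber of the unit comes from commutative algebra, and appears for ring spectra in Pstr\k{a}gowski's notion of faithful even flatness \cite{Pst}.

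The closest motivic work is that of Haine--Pstr\k{a}gowski \cite[\S3]{HP}. They pass from $\MGL$ to the sphere by means of Thom spectra of Grassmannians, and describe $\SH(k)[1/e]$ as a category of sheaves on pure motives. Allen--Piessevaux \cite{AP} give a similar description of cellular equivariant motivic spectra over $\mathbb C$, and identify the Chow heart in that setting. Our contribution is the observation that the same geometry, in the form \eqref{eq:intro}, proves Theorem \ref{thm:intro} directly. We need neither a description by sheaves nor the fact that smooth proper schemes generate $\SH(k)[1/e]$.
\end{remark}

\subsection{Organization}
In \S\ref{sec:tower} we prove convergence over a general base. In \S\ref{sec:layers} we specialize to fields, prove the main theorem, and record two consequences. Appendix \ref{app:cells} constructs the cell structure of $\MGLbar$. Appendix \ref{app:MGL} states the published results on $\MGL$ that we use and derives a vanishing statement from them.

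\subsection{Conventions and notation}
We grade $t$-structures homologically. We write $\map(-,-)$ for mapping spectra, $\Sigma=\Sigma^{1,0}$, and $\pi_{p,q}E=[S^{p,q},E]$. The $\MGL$-nilpotent completion of $E$ is
\[
E^\wedge_\MGL=\Tot(\MGL^{\wedge\bullet+1}\wedge E).
\]
When an integer $e$ is inverted, the symbols $\1$, $S^{p,q}$, $\MGL$ and $\Th_X(\xi)$ denote the localized objects. $\Ext^s$ is zero for $s<0$.

\section{The Adams tower}\label{sec:tower}
Let $S$ be a quasi-compact quasi-separated scheme, let $e\ge1$ be any integer, and put $\cC=\SH(S)[1/e]$.

\subsection{Admissible $t$-structures}
\begin{definition}
A $t$-structure on $\cC$ is \emph{admissible} if $\cC_{\ge0}$ is generated under colimits and extensions by a set of compact objects, contains $\1$, and satisfies $\Sigma^{2,1}\cC_{\ge0}=\cC_{\ge0}$.
\end{definition}

\begin{example}
The Chow $t$-structure is admissible, because $\Th_X(\xi)$ is compact and $\Sigma^{2n,n}\Th_X(\xi)\simeq\Th_X(\xi+n\cO)$ for $n\in\Z$. So is the $t$-structure generated by the spheres $S^{2n,n}$.
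\end{example}

Fix an admissible $t$-structure. An object $F$ lies in $\cC_{\le m}$ exactly when $[\Sigma^jP,F]=0$ for all $j>m$ and all compact generators $P$. Hence $\cC_{\le m}$ is closed under filtered colimits. As in any $t$-structure, it is closed under limits and extensions. It is preserved by the autoequivalences $\Sigma^{2n,n}$, since these map $\cC_{\ge0}$ onto itself. Finally $S^{p,q}\in\cC_{\ge p-2q}$, so
\begin{equation}\label{eq:vanish}
\pi_{p,q}F=0\qquad\text{for }F\in\cC_{\le m}\text{ and }p-2q>m.
\end{equation}

\subsection{Interaction with the unit of $\MGL$}
\begin{definition}\label{def:tate}
The \emph{pure Tate} spectra form the smallest full subcategory of $\cC$ which contains $0$ and all $S^{2n,n}$, $n\in\Z$, and is closed under extensions and filtered colimits.
\end{definition}

\begin{lemma}\label{lem:tate}
We have $\MGL\wedge\cC_{\le m}\subset\cC_{\le m}$ and $J\wedge\cC_{\le m}\subset\cC_{\le m-1}$.
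\end{lemma}
\begin{proof}
By the closure properties above, $T\wedge\cC_{\le m}\subset\cC_{\le m}$ for every pure Tate $T$. By Proposition \ref{prop:cells}, $\MGLbar=\Sigma J$ is pure Tate. So is $\MGL$, being an extension of $\MGLbar$ by $\1$.
\end{proof}

\subsection{Convergence}
\begin{proposition}\label{prop:conv}
Let $F\in\cC_{\le m}$. The fiber of $F\to F^\wedge_\MGL$ lies in $\bigcap_r\cC_{\le r}$. In particular this map is an isomorphism on $\pi_{*,*}$.
\end{proposition}
\begin{proof}
We use the standard relation between the cobar construction and the Adams tower, which holds for any algebra in a stable symmetric monoidal $\infty$-category \cite[Proposition 2.14]{MNN}. It provides a tower of fiber sequences
\[
J^{\wedge n+1}\wedge F\to F\to\Tot_n(\MGL^{\wedge\bullet+1}\wedge F).
\]
So the fiber of $F\to F^\wedge_\MGL$ is $\lim_n (J^{\wedge n}\wedge F)$. By Lemma \ref{lem:tate}, $J^{\wedge n}\wedge F\in\cC_{\le m-n}$. For each $r$, all but finitely many terms of the tower thus lie in $\cC_{\le r}$, and hence so does the limit. The last claim follows from \eqref{eq:vanish}.
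\end{proof}

\section{Homotopy groups of the layers}\label{sec:layers}
Now let $k$ be a field of exponential characteristic $e$, and $\cC=\SH(k)[1/e]$. Fix an admissible $t$-structure whose connective objects are Chow connective, that is, $\cC_{\ge0}\subset\cC_{c\ge0}$. These are exactly the $t$-structures considered in \cite[\S3.2]{BKWX}. We denote the truncations by $\tau_{\ge i}$ and $\tau_{\le i}$, and put $\tau_{=i}=\tau_{\le i}\tau_{\ge i}$.

\subsection{$\MGL$-homology of a layer}
Put $L=\MU_{2*}[1/e]$, $\Gamma=\MU_{2*}\MU[1/e]$, and
\[
h_j(E)=\MGL_{2*+j,*}E,
\]
with $\MGL_{2w+j,w}E$ in degree $2w$. The functors $h_j$ form a homology theory with values in graded $\Gamma$-comodules (see \S\ref{subsec:coop}).

\begin{lemma}\label{lem:homology}
For $E\in\cC$ we have $h_j(\tau_{=0}E)=0$ if $j\ne0$, and $h_0(\tau_{=0}E)\cong h_0(E)$ naturally as comodules.
\end{lemma}
\begin{proof}
For $j>0$ the functor $h_j$ vanishes on $\cC_{\le0}$, by Lemma \ref{lem:tate} and \eqref{eq:vanish}. For $j<0$ it vanishes on $\cC_{\ge0}$, by Proposition \ref{prop:vanishing}. This proves the first claim. Now consider
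\[
E\leftarrow\tau_{\ge0}E\to\tau_{=0}E.
\]
The cofiber of the left map lies in $\cC_{\le-1}$, so is killed by $h_1$ and $h_0$. The fiber of the right map lies in $\cC_{\ge1}$, so is killed by $h_0$ and $h_{-1}$. Both maps are therefore isomorphisms on $h_0$.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $E\in\cC$ and $i\in\Z$.
\begin{enumerate}
\item The map $\tau_{=i}E\to(\tau_{=i}E)^\wedge_\MGL$ is an isomorphism on $\pi_{*,*}$.
\item For all $s,w\in\Z$ there is a natural isomorphism
\[
\pi_{2w+i-s,w}(\tau_{=i}E)\cong\Ext^{s,2w}_{\MU_{2*}\MU}(\MU_{2*},\MGL_{2*+i,*}E).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) This is a case of Proposition \ref{prop:conv}.

(2) Replacing $E$ by $\Sigma^{-i}E$, we may assume that $i=0$. Put $F=\tau_{=0}E$ and form the cosimplicial spectrum
\[
A^\bullet=\map(S^{2w,w},\MGL^{\wedge\bullet+1}\wedge F).
\]
By (1), $\pi_{2w-s,w}F\cong\pi_{-s}\Tot A^\bullet$. By \eqref{eq:cobar}, $\pi_jA^\bullet$ is the degree $2w$ part of the cobar complex of $h_j(F)$. By Lemma \ref{lem:homology}, it vanishes for $j\ne0$, and $h_0(F)\cong h_0(E)$. So $A^\bullet$ is a cosimplicial abelian group, regarded as a cosimplicial spectrum. The homotopy groups of its totalization are its cohomology groups:
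\[
\pi_{-s}\Tot A^\bullet\cong H^s(\pi_0A^\bullet)\cong\Ext^{s,2w}_{\MU_{2*}\MU}(\MU_{2*},h_0(E)).\qedhere
\]
\end{proof}

For the Chow $t$-structure, part (2) is Theorem \ref{thm:intro}. For $E\in\cC_{\ge0}$ and $i=0$ we have $\tau_{=0}E=\tau_{\le0}E$, and we recover \cite[Theorem 3.14]{BKWX}. As in that paper, the isomorphism is the one given by the collapse of the Adams--Novikov spectral sequence.

\begin{remark}
The assumptions on the base and on $e$ enter only through Appendix \ref{app:MGL}. The proof applies unchanged wherever \eqref{eq:cobar} and Proposition \ref{prop:vanishing} hold. This is relevant in view of the recent preprint of Bachmann--Hopkins \cite{BHop} on the Hopkins--Morel isomorphism at the characteristic, which we do not use.
\end{remark}

\subsection{Two consequences}
In this subsection only, we use that the spectra $\Th_X(\xi)$, for $X$ smooth and proper, generate $\SH(k)[1/e]$ as a localizing subcategory. This is due to Riou for perfect fields \cite[Appendix B]{LYZ}, and extends to all fields by invariance under perfection \cite[\S2.1]{EK}. The second part of the following statement is \cite[Corollary 3.17]{BKWX}, which supplies conservativity in the reconstruction theorems of that paper.

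\begin{corollary}
Let $E,F\in\SH(k)[1/e]$.
\begin{enumerate}
\item If $F$ is bounded above in the Chow $t$-structure, then $F\simeq F^\wedge_\MGL$.
\item We have $E\in\bigcap_n\cC_{c\ge n}$ if and only if $\MGL\wedge E\simeq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Generation implies that $\bigcap_r\cC_{c\le r}=0$. Apply Proposition \ref{prop:conv}.

(2) Suppose that $\MGL\wedge E\simeq0$. Then $\map(E,N)\simeq0$ for every $\MGL$-module $N$. By (1), $\map(E,F)\simeq0$ for every Chow bounded above $F$, so $E\in\cC_{c\ge n}$ for all $n$.

Conversely let $E\in\bigcap_n\cC_{c\ge n}$, and let $P=\Th_X(\xi)$ be a generator, with dual $DP$. The generators are closed under smash products and duals (see \S\ref{subsec:vanishing}), so $DP\wedge E\in\bigcap_n\cC_{c\ge n}$. Proposition \ref{prop:vanishing} gives $[\Sigma^jP,\MGL\wedge E]\cong\MGL_{j,0}(DP\wedge E)=0$ for all $j$. Hence $\MGL\wedge E\simeq0$.
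\end{proof}

\appendix

\section{Cells in the cofiber of the unit}\label{app:cells}
We use two classical theorems. Homotopy purity \cite[\S3, Theorem 2.23]{MV} says that for a closed immersion $Z\subset V$ of smooth schemes, $V/(V\setminus Z)$ is equivalent to the Thom space of the normal bundle. The Quillen--Suslin theorem \cite{Qui} says that vector bundles on $\A^d_\Z$ are trivial.

\begin{proposition}\label{prop:cells}
For $S$ and $e$ as in \S\ref{sec:tower}, the spectrum $\MGLbar\in\SH(S)[1/e]$ is pure Tate.
\end{proposition}
\begin{proof}
Base change and inverting $e$ preserve colimits, spheres and the unit of $\MGL$. So we may take $S=\Spec\Z$ and $e=1$.

Let $G_n$ be the Grassmannian of $n$-planes in $\cO^{2n}$, with tautological bundle $\gamma_n$. Put $M_n=\Sigma^{-2n,-n}\Th_{G_n}(\gamma_n)$. The embedding $G_n\to G_{n+1}$ given by $W\mapsto\cO\oplus W\oplus0$ pulls $\gamma_{n+1}$ back to $\cO\oplus\gamma_n$, and so induces $M_n\to M_{n+1}$. By the definition of $\MGL$ and cofinality, $\MGL\simeq\colim_nM_n$, and the unit is the map from $M_0=\1$. It thus suffices to prove that each cofiber $M_n/M_0$ is pure Tate.

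Fix $n$, and for $U\subset G_n$ open put $M(U)=\Sigma^{-2n,-n}\Th_U(\gamma_n|_U)$. Take the Schubert decomposition of $G_n$ for the flag whose $r$-th term is spanned by the last $r$ coordinate vectors. List its cells as $C_0,\dots,C_N$, in order of non-increasing dimension. Each cell is an affine space, and its boundary lies in cells of smaller dimension. Hence $U_j=C_0\cup\dots\cup C_j$ is open in $G_n$, and $C_j=U_j\setminus U_{j-1}$ is closed in $U_j$.

The open cell $U_0\cong\A^{n^2}$ consists of the graphs of linear maps $\cO^n\to\cO^n$. Its origin $\cO^n\oplus0$ is the image of $G_0$. Since $\gamma_n$ is trivial on $U_0$, the map $M_0\to M_n$ factors through an equivalence $M_0\simeq M(U_0)$.

For $j\ge1$, let $c_j$ be the codimension of $C_j$ in $G_n$, and let $V$ be the total space of $\gamma_n|_{U_j}$. Embed $C_j$ in $V$ by the zero section. Its normal bundle has rank $n+c_j$ and is trivial, so purity gives
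\[
M(U_j)/M(U_{j-1})\simeq\Sigma^{-2n,-n}\Sigma^\infty\bigl(V/(V\setminus C_j)\bigr)\simeq S^{2c_j,c_j}.
\]
By induction on $j$, each $M(U_j)/M(U_0)$ is pure Tate. For $j=N$ this is $M_n/M_0$.
\end{proof}

\section{Background on algebraic cobordism}\label{app:MGL}
We work in $\cC=\SH(k)[1/e]$, with the notation of \S\ref{sec:layers}. Nothing in this appendix is new.

\subsection{Cooperations}\label{subsec:coop}
The map $L\to\MGL_{2*,*}$ classifying the formal group law is an isomorphism \cite[Proposition 8.2]{Hoy15}. For either of its module structures, $\MGL\wedge\MGL$ is a sum of modules $\Sigma^{2n,n}\MGL$, and the map of Hopf algebroids $(L,\Gamma)\to(\MGL_{*,*},\MGL_{*,*}\MGL)$ takes an $L$-basis of $\Gamma$ to a basis \cite[Lemma 6.4 and Corollary 6.7]{NSO}. It follows that $(L,\Gamma)\cong(\MGL_{2*,*},\MGL_{2*,*}\MGL)$, and that the natural map
\[
\Gamma\otimes_Lh_j(Y)\to\pi_{2*+j,*}\bigl((\MGL\wedge\MGL)\wedge_\MGL(\MGL\wedge Y)\bigr)=h_j(\MGL\wedge Y)
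\]
is an isomorphism for every $Y\in\cC$. The coaction on $h_j(Y)$ is induced by $Y\to\MGL\wedge Y$. Iterating, we obtain the usual identification
\begin{equation}\label{eq:cobar}
\pi_{2*+j,*}(\MGL^{\wedge\bullet+1}\wedge Y)\cong\Gamma^{\otimes_L\bullet}\otimes_Lh_j(Y)
\end{equation}
with the cobar complex of $h_j(Y)$. As $e$ is invertible on $h_j(Y)$, this is also its cobar complex over $\MU_{2*}\MU$. Its cohomology is $\Ext^{*,*}_{\MU_{2*}\MU}(\MU_{2*},h_j(Y))$ \cite[Corollary A1.2.12]{Rav}.

\subsection{Vanishing}\label{subsec:vanishing}
Let $X$ be a connected smooth $k$-scheme of dimension $d$, and let $\xi$ be a virtual bundle of rank $r$ on $X$. We use the following results.
\begin{itemize}
\item[(a)] (Thom isomorphism \cite[\S16]{BHoy}.) There is an equivalence of $\MGL$-modules $\MGL\wedge\Th_X(\xi)\simeq\Sigma^{2r,r}\MGL\wedge X_+$.
\item[(b)] (Duality \cite[\S6]{Hoy17}.) If $X$ is proper, then $\Th_X(\xi)$ is dualizable with dual $\Th_X(-\xi-T_X)$.
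\item[(c)] (Slice spectral sequence \cite[\S8]{Hoy15}.) With $e$ inverted, there is a strongly convergent spectral sequence in which the groups contributing to $\MGL^{p,q}(X)$ are the motivic cohomology groups $H^{p+2t,q+t}(X,\Z)\otimes L_{2t}$, $t\ge0$.
\item[(d)] (Higher Chow groups \cite{Voe}.) We have $H^{p,q}(X,\Z)\cong\mathrm{CH}^q(X,2q-p)$. In particular this group is zero for $p>2q$.
\end{itemize}

\begin{proposition}\label{prop:vanishing}
If $E\in\cC_{c\ge0}$, then $h_j(E)=0$ for all $j<0$.
\end{proposition}
\begin{proof}
The claim is that the spectrum $\map(S^{2w,w},\MGL\wedge E)$ is connective for every $w$. As a functor of $E$ it preserves colimits, and connective spectra are closed under colimits and extensions. We may therefore take $E=\Th_X(\xi)$, with $X$ and $\xi$ as above and $X$ proper. By (b) and (a),
\[
\MGL_{2w+j,w}\Th_X(\xi)\cong\MGL^{-2w-j,-w}\Th_X(-\xi-T_X)\cong\MGL^{2q-j,q}(X),\qquad q=d+r-w.
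\]
For $j<0$ the last group vanishes by (c) and (d).
\end{proof}

\end{document}
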